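# Graßmannian Matrix Models Beyond Split Helicity and the Classification of Non-Compact Yangian Invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanning, Ko and Staudacher wrote Yangian invariants for oscillator representations of $\mathfrak u(p,q)$ as Graßmannian integrals, for chains with $K$ dual sites out of $N=2K$. They conjectured that the unitary group is an admissible contour for general deformation parameters, and proposed a Stiefel manifold for $N\neq 2K$. We address both problems for $\mathfrak u(p,q|m)$ and also determine which invariants exist. For $N\neq2K$ there are invariants if and only if $\min(K,N-K)\geq q$. At the threshold we find all of them: they are Stiefel integrals multiplied by a determinant of oscillators. For $N=2K$ we identify the invariants with homomorphisms between principal series of $GL(K,\mathbb C)$, truncated if $p$ or $q$ is small. This holds at all values of the deformation parameters. It proves the unitary contour conjecture, evaluates the matrix model for every $K$, and shows that it gives the only invariant away from explicit resonances.

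## 1 Introduction

Tree-level amplitudes of planar $\mathcal N=4$ super Yang-Mills theory have a Yangian symmetry [1]. They are generated by integrals over the Graßmannian of $K$-planes in $\mathbb C^N$ [2], and these integrals admit Yangian invariant deformations [3]. The deformed integrands have branch cuts, which makes the choice of a contour difficult.

In [4] this problem was transferred to oscillator representations of $\mathfrak u(p,q)$. Write a point of the Graßmannian as $C=(1_K\,|\,\mathcal C)$, and let $[i]$ be the minor of the cyclically consecutive columns $i,\dots,i+K-1$. The main result of [4] is that for $N=2K$ the state
$$
\int d\mathcal C\;\frac{e^{\operatorname{tr}(\mathcal C\mathbf I_\bullet^t+\mathbf I_\circ\mathcal C^{-1})}|0\rangle}{(\det\mathcal C)^q\prod_{i=1}^N[i]^{1+v^+_{i+K-1}-v^-_i}}\tag{1.1}
$$
is Yangian invariant if all boundary terms vanish and
$$
v^+_{i+K}=v^-_i\qquad (i \bmod N).\tag{1.2}
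$$
The matrices $\mathbf I_\bullet,\mathbf I_\circ$ are bilinear in creation operators. The contour $U(K)$ was shown to work for $K=2$, and for the special parameters that give the Leutwyler-Smilga model. It was conjectured to work in general.

The construction was extended to $\mathfrak u(p,q|m)$ in [5,6]. There the integrand was brought into a single-valued form and examples were compared with amplitudes, always for $N=2K$. To our knowledge, three questions have remained open. The singularities on the contour have not been controlled for general $K$. There is no non-compact formula for $N\neq 2K$. Finally, it is not known whether there are further invariants. The uniqueness arguments of [7] concern the local form of the twistor integrand and do not decide this.

In this work we answer the first question, and we answer the other two in wide ranges. We impose no ansatz and no growth condition on the invariants. The results are statement (I) in section 4 and statements (II)–(IV) in section 5. In particular, they describe the full space of invariants in three situations:

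- $N=2K$, with any parameters obeying (1.2);
- $\min(K,N-K)\le q$, with arbitrary parameters;
- arbitrary $N$ and $K$, with non-resonant parameters.

Several of our tools are borrowed. The relation between invariants, intertwiners and products of R-matrices appears in [8], and the gluing of R-matrices is also discussed in [6]. For compact representations, Howe duality relates Yangian intertwiners to dynamical Weyl group and Zhelobenko operators [9,10]. We use the realization of the Yangian and the invariant theory argument of [10], but apply them to principal series and non-compact oscillators. A related functor from $GL(K,\mathbb C)$ to Hecke algebras is studied in [11].

## 2 Yangian Invariants as Intertwiners

This section fixes the representations and turns Yangian invariance into an intertwining relation between two spin chains.

Let $p,q\geq1$, $m\geq0$ and $d=p+q-m$. An index $A$ of degree $|A|$ is either undotted or dotted. The index $\alpha$ takes $p$ bosonic values, among them $1$, and $m$ fermionic values. The index $\dot\alpha$ takes $q$ bosonic values, among them $\dot 1$. We represent the creation operators at site $i$ by variables $x^i_\alpha,y^i_{\dot\alpha}$ and the vacuum by $1$. The two kinds of sites carry the generators
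$$
\begin{aligned}
&\text{ordinary:}&&\bar\psi=(x_\alpha,\partial_{y_{\dot\alpha}}),&&\psi=(\partial_{x_\alpha},-y_{\dot\alpha}),&&J_{AB}=\bar\psi_A\psi_B,\\
&\text{dual:}&&\bar\psi=(\partial_{x_\alpha},y_{\dot\alpha}),&&\psi=(-(-1)^{|\alpha|}x_\alpha,\partial_{y_{\dot\alpha}}),&&J_{AB}=(-1)^{|A||B|}\psi_B\bar\psi_A .
\end{aligned}\tag{2.1}
$$
The first $K$ sites are dual and the other $L=N-K$ are ordinary. The monodromy is
$$
M(u)=\mathcal L_N\cdots\mathcal L_1,\qquad(\mathcal L_i)_{AB}=\delta_{AB}+\frac{(-1)^{|B|}J^i_{AB}}{u-v_i}.\tag{2.2}
$$
For $m=0$ it is the transpose of the monodromy in [4]. A *Yangian invariant* is a formal power series $\Psi$ in $x,y$ with
$$
M_{AB}(u)\Psi=\delta_{AB}\Psi,\qquad\sum_AJ^i_{AA}\Psi=c_i\Psi ,\qquad c_i\in\mathbb Z .\tag{2.3}
$$
We set $v_i^+=v_i+d-1$ at dual sites, $v_i^+=v_i$ at ordinary sites, and $v_i^-=v_i^+-c_i$. For a dual site $k$ and an ordinary site $l$, the entries of the $K\times L$ matrices $\mathbf I_\bullet,\mathbf I_\circ$ are
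$$
(k\bullet l)=\sum_\alpha x^k_\alpha x^l_\alpha,\qquad(k\circ l)=\sum_{\dot\alpha}y^k_{\dot\alpha}y^l_{\dot\alpha}.
$$

Consider first a chain of $L$ ordinary sites, whose Fock space of polynomials we call $\mathcal F_L$. Put $E_{ij}=\sum_A\bar\psi^i_A\psi^j_A$. The operators $E_{ij}+q\delta_{ij}$ generate a representation $\pi$ of $U(L)$ that commutes with $\mathfrak{gl}(p+q|m)$. We write $H(a,b)\subset\mathcal F_L$ for the Yangian module with parameters $v_i^+=a_i$ and $v_i^-=b_i$. It is the weight space of $\pi$ with weights
$$
w_i=a_i-b_i+q .
$$
Multiplying out its monodromy gives
$$
M_{AB}(u)=\delta_{AB}+(-1)^{|B|}\sum_{r\geq0}\frac{Q^{(r)}_{AB}}{u^{r+1}},\qquad Q^{(r)}_{AB}=\sum_{i,j}\bar\psi^i_A(Y^r)_{ij}\psi^j_B .\tag{2.4}
$$
Here $Y$ is lower triangular, with $Y_{ii}=a_i$ and $Y_{ij}=E_{ji}$ for $i>j$.

Next we remove the dual sites. Pair the dual site $k$ with site $k^*=K+1-k$ of an auxiliary ordinary chain, which we mark by primes. The state $\Omega=\exp\sum_k(x^k\cdot x'^{k^*}+y^k\cdot y'^{k^*})$ obeys
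$$
\bar\psi^k_A\Omega=\bar\psi'^{k^*}_A\Omega,\qquad\psi^k_A\Omega=-\psi'^{k^*}_A\Omega,\qquad J^k_{AB}\Omega=-J'^{k^*}_{AB}\Omega .\tag{2.5}
$$
Every state is $\Psi=T\Omega$ for a unique linear map $T$ from $\mathcal F_K$ to the completion of $\mathcal F_L$. A $\mathfrak{gl}(p+q|m)$ singlet has equally many fermions at dual and ordinary sites, so its $T$ is even. By (2.5) this $T$ commutes with $\mathfrak{gl}(p+q|m)$. Hence it shifts the degrees in $x$ and $y$ by constants and takes values in $\mathcal F_L$.

At an ordinary site with label $c$, the matrix $\mathbb J=((-1)^{|B|}J_{AB})$ satisfies $\mathbb J^2=(d+c-1)\mathbb J$. Therefore
$$
\Big(1-\frac{\mathbb J}{u-v}\Big)^{-1}=1+\frac{\mathbb J}{u-(v+d+c-1)} .
$$
By (2.5), the dual part of the monodromy thus acts on $\Omega$ as the inverse monodromy of the auxiliary chain. Consequently *$\Psi$ is a Yangian invariant if and only if $T$ is a Yangian intertwiner*
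$$
T:H(a',b')\to H(a,b),\qquad(a_l,b_l)=(v^+_{K+l},v^-_{K+l}),\qquad(a'_{k^*},b'_{k^*})=(v^-_k,v^+_k).\tag{2.6}
$$
It vanishes on the other weight spaces of $\mathcal F_K$. For $N=2K$, condition (1.2) says that $(a',b')$ is $(a,b)$ in reverse order.

Transposition in Fock space exchanges $\psi_A$ with $\pm\bar\psi_A$ and $E_{ij}$ with $E_{ji}$. It maps $Q^{(r)}_{AB}$ to $\pm Q^{(r)}_{BA}$ of the reversed chain. Transposing $T$ therefore exchanges the two chains and reverses both. From now on we may assume $K\le L$.

## 3 Sample Invariant with Three Sites

The smallest example already shows what has to change for $N\neq2K$.

Take $q=1$, $K=1$ and $N=3$. Following the proposal of [4], we replace $\mathcal C^{-1}$ by $\mathcal C^\dagger$ and integrate over the sphere $|C_{12}|^2+|C_{13}|^2=1$. This alone never gives a singlet, because $\sum_iJ^i_{\dot1\dot1}$ acts on the exponential as $K-L=-1$. We compensate with one extra creation operator $y^1$. For integers $n_2,n_3\geq0$ and the normalized measure, this gives
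$$
\begin{aligned}
\Psi_{3,1}&=y^1\int_{S^3}[d\mathcal C]\,C_{12}^{n_2}C_{13}^{n_3}\,e^{\operatorname{tr}(\mathcal C\mathbf I_\bullet^t+\mathbf I_\circ\mathcal C^\dagger)}\\
&=y^1\sum_{g_2,g_3\geq0}\frac{(1\bullet2)^{g_2}(1\bullet3)^{g_3}(1\circ2)^{g_2+n_2}(1\circ3)^{g_3+n_3}}{g_2!\,g_3!\,(g_2+g_3+n_2+n_3+1)!}.
\end{aligned}\tag{3.1}
$$
The argument of the last factorial equals the degree in $y^1$. For this reason the singlet condition
$$
\partial_{y^1}\partial_{x^1_\alpha}\Psi_{3,1}=(x^2_\alpha y^2+x^3_\alpha y^3)\Psi_{3,1}
$$
holds term by term. The full Yangian invariance of (3.1) is a special case of the next section.

## 4 Graßmannian Integral Formula Beyond Split Helicity

We now state the result for $N\neq2K$. Its proof is in appendix A.

Let $[d\mathcal C]$ be the normalized invariant measure on the *Stiefel manifold* of $K\times L$ matrices with $\mathcal C\mathcal C^\dagger=1_K$. For $K=q$, the variables $y^k_{\dot\alpha}$ of the dual sites form a square matrix $\mathbf y$.

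**(I)** *Let $K<L$.*

*(a) For $K<q$ there is no non-zero Yangian invariant, and not even a singlet.*

*(b) For $K=q$ a non-zero invariant exists if and only if (1.2) holds and*
$$
n_i=v_i^--v_{i-1}^--1\in\mathbb Z_{\geq0}\qquad\text{for } i=2,\dots,N.\tag{4.1}
$$
*It is then unique up to normalization and equals*
$$
\Psi_{N,K}=(\det\mathbf y)^{N-2K}\int_{\mathcal C\mathcal C^\dagger=1}[d\mathcal C]\;\frac{e^{\operatorname{tr}(\mathcal C\mathbf I_\bullet^t+\mathbf I_\circ\mathcal C^\dagger)}}{\prod_{i=1}^N[i]^{1+v^+_{i+K-1}-v^-_i}} .\tag{4.2}
$$

*(c) For $K>q$ and every $L>K$ there are parameters with non-zero invariants.*

The minors in (4.2) have the same exponents as in (1.1). Since $[1]=1$, they combine into the polynomial $\prod_{i\geq2}[i]^{n_i}$. Exact invariance thus excludes both poles and branch cuts. For $\mathfrak u(2,2|4)$, part (b) lists all invariants with two dual sites and three or more ordinary ones.

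Part (c) follows from (b). Take an intertwiner from $q$ sites to $L-K+q$ sites, and tensor it with the identity on $K-q$ further sites. For $m=0$, the existence of mere singlets belongs to the theory of theta lifts of characters, see [12].

## 5 Unitary Matrix Models and Principal Series

In this section we treat $N=2K$. We first describe all invariants, then evaluate the unitary integral, and finally turn to uniqueness. The proofs are in appendices B and C.

The *principal series* $\mathcal I(a,b)$ consists of the $U(K)$-finite smooth functions on $GL(K,\mathbb C)$ such that
$$
\varphi(g\beta)=\varphi(g)\prod_{j=1}^K\beta_{jj}^{\,a_j-j+1}\,\bar\beta_{jj}^{\,b_j-q-j+1}\tag{5.1}
$$
for all lower triangular $\beta$. Here $\zeta^s\bar\zeta^{s'}$ means $|\zeta|^{s+s'}(\zeta/|\zeta|)^{s-s'}$, which is single-valued for $s-s'\in\mathbb Z$. Left translations make $\mathcal I(a,b)$ a Harish-Chandra module.

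Call an irreducible representation of $U(K)$ *visible* if its dual occurs in $\mathcal F_K$. By [13], this means that the highest weight of the dual has at most $q$ negative entries and at most $p$ entries larger than $m$. For a Harish-Chandra module $X$, let $X_+$ be the submodule generated by the visible types. Let $X_-$ be the largest submodule containing none.

**(II)** *Let $K=L$, and let $a'$ be a permutation of $a$, as is the case under (1.2). Then the space of Yangian invariants is isomorphic to*
$$
\operatorname{Hom}\big(\mathcal I(a',b')_+,\ \mathcal I(a,b)/\mathcal I(a,b)_-\big).\tag{5.2}
$$
*For $K\le q$ there are no non-zero invariants unless $a'$ is a permutation of $a$.*

For $K\le\min(p,q)$ every type is visible. The invariants are then exactly the homomorphisms $\mathcal I(a',b')\to\mathcal I(a,b)$, for arbitrary parameters. A combinatorial criterion for the existence of such homomorphisms is given in [14].

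We turn to the integral (1.1). Let $\Delta_j$ be the leading $j\times j$ principal minor of $\mathcal C$. On $U(K)$ one has $[j+1]=\pm\Delta_j$ and $[K+j+1]=\pm\bar\Delta_j\det\mathcal C$. As in [5,6], this gives (1.1) the single-valued form
$$
\Psi_{2K,K}=\int_{U(K)}[d\mathcal C]\;\frac{e^{\operatorname{tr}(\mathcal C\mathbf I_\bullet^t+\mathbf I_\circ\mathcal C^\dagger)}}{(\det\mathcal C)^{w_K}}\prod_{j=1}^{K-1}\Delta_j^{\,a_{j+1}-a_j-1}\,\bar\Delta_j^{\,b_{j+1}-b_j-1}.\tag{5.3}
$$
The integral is taken separately for each coefficient in $x,y$.

Put $z_i=(a_i+b_i)/2$ and $\mu_{ij}=|w_i-w_j|/2$. Let $s_i$ be the permutation matrix exchanging $i$ and $i+1$. Let $\ell$ be the spin of the $\mathfrak{su}(2)$ generated by $E_{i,i+1}$ and $E_{i+1,i}$. The R-matrix from $H(s_ia,s_ib)$ to $H(a,b)$ has the familiar form [15]
$$
R_i=\prod_{k=\mu+1}^{\ell}\frac{z-k}{z+k}\;\pi(s_i),\qquad z=z_{i+1}-z_i,\quad\mu=\mu_{i,i+1},\tag{5.4}
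$$
where $k$ runs in unit steps. In a product of R-matrices, each factor is evaluated with the parameters of the chain into which it maps.

**(III)** *Assume (1.2) and $N=2K$. For $\operatorname{Re}z_1<\dots<\operatorname{Re}z_K$ the integral (5.3) converges absolutely and is a Yangian invariant. It equals*
$$
\Psi_{2K,K}=\prod_{i<j}\frac{j-i}{z_j-z_i+\mu_{ij}}\;R_{i_1}\cdots R_{i_\nu}\,\Omega ,\tag{5.5}
$$
*where $s_{i_1}\cdots s_{i_\nu}$ is any reduced word for the order-reversing permutation. This continues (5.3) to all $z$, with rational coefficients. At every point, the leading Laurent coefficient along a generic line is a non-zero Yangian invariant.*

This proves the unitary contour conjecture of [4].

Call a chain $H(a,b)$ *resonant* if $a_j-a_i$ and $b_j-b_i$ are both positive integers for some $i\neq j$. For a non-resonant chain, all R-matrices (5.4) are finite and invertible, in any order of the sites.

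**(IV)** *Let $K,L$ be arbitrary, and let both chains in (2.6) be non-resonant. A non-zero invariant exists if and only if $K=L$ and the pairs $(a'_i,b'_i)$ are a permutation of the pairs $(a_i,b_i)$. It is unique up to normalization, and $T$ is the product of R-matrices realizing this permutation.*

Under (1.2), the only invariant of a non-resonant chain is therefore the matrix model (5.3), divided by the scalar prefactor in (5.5).

## 6 Further Sample Invariants: Undeformed and Resonant Chains

Two examples illustrate the reach of (IV) and the need for its hypothesis.

The *undeformed* chain has all $v_i^\pm$ equal. It is non-resonant, so an invariant requires $N=2K$, and $T$ is a multiple of the identity. The prefactor in (5.5) has a pole of order $K(K-1)/2$ at this point. The leading coefficient is the identity up to a constant, and it is the only exact invariant.

For $\mathfrak u(2,2|4)$ these are the parameters of the tree amplitudes. The conclusion persists if (2.3) is relaxed to $M(u)\Psi=\Lambda(u)\Psi$ with a scalar function $\Lambda$, see appendix C. Hence, when the incoming particles are adjacent, exact $\mathfrak{gl}(4|4)$ Yangian symmetry allows only free propagation, at any multiplicity. This is in line with the symmetry breaking found in [16] and suggested by the examples of [6].

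Uniqueness can fail at a resonance. Take $K=3$, all $w_i=0$ and $a=a'=(0,1,0)$. Here (5.4) becomes $R(z)=\prod_{k=1}^\ell\frac{k-z}{k+z}$. Near this point the product in (5.5) reads
$$
R_1(1+\epsilon)\,R_2(\epsilon+\epsilon')\,R_1(-1+\epsilon').
$$
For $\epsilon'=-\epsilon$ it is the identity. For $\epsilon=0$ it fixes the vacuum, and its first factor projects onto $\ell=0$. Its leading coefficient in $\epsilon'$ is thus a second, independent invariant.

## 7 Conclusions and Outlook

We have shown that the unitary contour is valid for all $K$. The deformation parameters $v_i^\pm$ turned out to be the holomorphic and antiholomorphic weights of a principal series of $GL(K,\mathbb C)$, and the Graßmannian integrand is the kernel of its standard intertwiner. For $N\neq2K$, invariants begin at $\min(K,N-K)=q$, where they are exactly the Stiefel integrals (4.2) and their transposes.

One region remains unclassified. It consists of resonant parameters with $\min(K,N-K)>q$ for which $a'$ is not a permutation of $a$. Statement (I)(c) shows that it contains invariants, and it would be interesting to know whether they can all be glued from (4.2) and (5.2). We also kept the dual sites adjacent. Other orderings, which correspond to the other kinematic regions, are not covered by our arguments.

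## A Proof of the Stiefel Formula

In this appendix we prove (I)(a) and (I)(b). We allow $L=K$ as well, since this case is needed in appendix B.

### A.1 Support of a singlet

We use Howe duality [13]. It states that $\mathcal F_K=\bigoplus_\lambda V_\lambda\otimes\Theta_\lambda$, with $V_\lambda$ irreducible under $U(K)$ and $\Theta_\lambda$ irreducible under $\mathfrak{gl}(p+q|m)$. The sum runs over the highest weights $\lambda$ with at most $q$ negative entries and at most $p$ entries larger than $m$. Those without positive entries occur among the polynomials independent of $x$. Since $\Theta_\lambda$ is irreducible, a singlet $T$ that kills a $U(K)$-stable subspace also kills every isotypic component meeting it.

Let $\mathcal F^0_K$ consist of the polynomials independent of all $y^k_{\dot1}$. The operator $\sum_iJ^i_{\dot1\dot1}$ equals $-K$ on $\mathcal F_K^0$, while its eigenvalues on $\mathcal F_L$ are at most $-L$. For $K<L$ every singlet therefore satisfies
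$$
T\mathcal F_K^0=0.\tag{A.1}
$$
For $L=K$ we assume (A.1).

Howe duality with $q-1$ in place of $q$ shows that each type in $\mathcal F_K$ with fewer than $q$ negative entries meets $\mathcal F^0_K$. So $T$ kills all these types. For $K<q$ this gives $T=0$, which is (I)(a).

From now on let $K=q$. Then $T$ is supported on types without positive entries. Any singlet with this support is determined by its action on polynomials independent of $x$, that is, by $\Psi|_{x=0}$.

### A.2 Linear relations

For a polynomial $f$ in the entries of $\mathcal C$, define
$$
\Psi_f=(\det\mathbf y)^{L-K}\int[d\mathcal C]\,f\,\mathcal E,\qquad\mathcal E=e^{\operatorname{tr}(\mathcal C\mathbf I_\bullet^t+\mathbf I_\circ\mathcal C^\dagger)} .
$$
We claim that for dual sites $k$ and ordinary sites $l$,
$$
\bar\psi^k_A\Psi_f=\sum_l\bar\psi^l_A\Psi_{C_{kl}f},\qquad\psi^l_A\Psi_f=-\sum_k\psi^k_A\Psi_{C_{kl}f}.\tag{A.2}
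$$
For $A=\alpha$ both relations follow by differentiating $\mathcal E$. For $A=\dot\alpha$ the first follows from $\mathcal C\mathcal C^\dagger=1$.

To prove the remaining one, put $\Pi=1-\mathcal C^\dagger\mathcal C$. The vector fields
$$
\rho_{ij}=\sum_k\big(C_{ki}\,\partial/\partial C_{kj}-\bar C_{kj}\,\partial/\partial\bar C_{ki}\big)
$$
generate the action of $U(L)$, so $\int[d\mathcal C]\,\rho_{ij}\phi=0$ for every smooth $\phi$. Using $\mathcal C\Pi=0$ and the holomorphy of $f$, we find on the Stiefel manifold
$$
\sum_{i,j}\Pi_{il}C_{kj}\,\rho_{ij}(f\mathcal E)=-(\mathbf I_\circ\Pi)_{kl}\,f\mathcal E,\qquad\sum_{i,j}\rho_{ij}(\Pi_{il}C_{kj})=(L-K)C_{kl}.
$$
Hence $\int[d\mathcal C]\,f\mathcal E\,\big(\mathbf I_\circ\Pi-(L-K)\mathcal C\big)=0$. Direct differentiation shows that the $(k,l)$ entry of this integral, multiplied by $(\det\mathbf y)^{L-K}$, equals
$$
\sum_{\dot\alpha}y^k_{\dot\alpha}\Big(y^l_{\dot\alpha}\Psi_f-\sum_{k'}\partial_{y^{k'}_{\dot\alpha}}\Psi_{C_{k'l}f}\Big).
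$$
Since $\det\mathbf y$ is not a zero divisor, each bracket vanishes. This proves (A.2).

We now pass to operators, $\Psi_f=T_f\Omega$, and let $l=1,\dots,L$ and $k=1,\dots,K$ label the sites of the two ordinary chains. Introduce the $L\times K$ matrices $h_{lk}=C_{k^*,K+l}$ and $S_{lk}=T_{h_{lk}f}$. By (2.5), the relations (A.2) become
$$
T_f\bar\psi^k_A=\sum_l\bar\psi^l_AS_{lk},\qquad\psi^l_AT_f=\sum_kS_{lk}\psi^k_A .
$$
Together with (2.4) they give
$$
Q^{(r)}_{AB}T_f-T_fQ'^{(r)}_{AB}=\sum_{l,k}\bar\psi^l_A\,(Y^rS-SY'^r)_{lk}\,\psi^k_B .\tag{A.3}
$$
The case $r=0$ shows that every $\Psi_f$ is a singlet. Moreover, $T_f$ is supported on types without positive entries. For $L>K$ this follows from section A.1. For $L=K$ it holds because $T_f=\int f(h)\pi(h)\,dh$ with $f$ polynomial.

### A.3 Every singlet is an integral

Let $\Psi$ be a singlet with fixed labels $c_i$ that obeys (A.1). Then $\Psi|_{x=0}$ is a polynomial in $\mathbf y$ and the $L\times q$ matrix $\tilde{\mathbf y}$ of the ordinary sites. Invariance under $J_{\dot\alpha\dot\beta}$ says that it is multiplied by $(\det g)^{L-K}$ under $(\mathbf y,\tilde{\mathbf y})\mapsto(\mathbf yg,\tilde{\mathbf y}(g^t)^{-1})$. Choosing $g=\mathbf y^{-1}$ yields
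$$
\Psi|_{x=0}=(\det\mathbf y)^{L-K}\phi(\mathbf I_\circ)
$$
for a unique polynomial $\phi$.

The map $f\mapsto\int[d\mathcal C]\,f\,e^{\operatorname{tr}Z\mathcal C^\dagger}$ sends polynomials in $\mathcal C$ to polynomials in $Z$, and preserves the degree in each row and column. An element of its kernel is orthogonal to all polynomials, including itself. It then vanishes on the Stiefel manifold, which is Zariski dense. The map is therefore bijective.

So there is exactly one $f$ with $\Psi_f|_{x=0}=\Psi|_{x=0}$, and section A.1 gives $\Psi=\Psi_f$. This $f$ is homogeneous in each row and column of $h$. Counting oscillators gives
$$
c_{K+l}=-K-\deg_{\text{row }l}f,\qquad c_k=L+\deg_{\text{column }k^*}f .\tag{A.4}
$$

### A.4 Differential equations

Write $\partial_{ij}=\partial/\partial h_{ij}$. The measure and $\det\mathbf y$ are invariant under $U(L)\times SU(K)$. For $i\neq l$ and $k\neq j$ this implies
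$$
E_{il}T_f=-T_{\sum_jh_{lj}\partial_{ij}f},\qquad T_fE_{kj}=-T_{\sum_ih_{ik}\partial_{ij}f}.
$$
Inserting the entries of $Y$ and $Y'$, we obtain $(YS-SY')_{lk}=T_{D_{lk}f}$ with
$$
D_{lk}=(a_l-l-a'_k+k^*)\,h_{lk}-V_{lk},\qquad V_{lk}=\sum_{i,j}(\theta_{i<l}-\theta_{j>k})\,h_{ik}h_{lj}\partial_{ij}.\tag{A.5}
$$
Here $\theta$ equals $1$ if its condition holds and $0$ otherwise.

If all $D_{lk}f$ vanish, then $Y^rS=SY'^r$ for every $r$, and (A.3) proves Yangian invariance to all orders in $u$. Conversely, suppose that (A.3) vanishes for $r=1$ and $A=B=1$. Apply it to $x^k_1\xi$ with $\xi$ independent of $x$. This gives $\sum_lx^l_1T_{D_{lk}f}\,\xi=0$. Each $T_{D_{lk}f}\,\xi$ is independent of $x$ and so vanishes. By section A.3, $D_{lk}f=0$.

### A.5 Solution of the equations

Up to scaling vector fields, the $V_{lk}$ are Hamiltonian for the standard Poisson bracket on matrices. The first step below is the classical analogue of a known description of normal elements in quantum matrices, cf. [17]. We give a direct argument.

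For $s=2,\dots,N$, the minor $[s]$ equals $\pm\det h_{\mathsf I\mathsf J}$ with
$$
\mathsf I=\{s-K,\dots,s-1\}\cap\{1,\dots,L\},\qquad\mathsf J=\{K+2-s,\dots,N+1-s\}\cap\{1,\dots,K\}.
$$
These are the upper right corner minors, the maximal minors with consecutive rows, and the lower left corner minors.

*Every homogeneous solution $f\neq0$ is a monomial in these minors.* Let $\phi$ be an irreducible factor of $f$. It is homogeneous in each row and column. It divides $V_{lk}\phi$, because $f$ divides $V_{lk}f$. Consider a point $h$ where $\phi=0$ and no $[s]$ vanishes. Put $\eta_{ji}=\partial_{ij}\phi$, $X=h\eta$ and $X'=\eta h$.

By homogeneity, $X$ and $X'$ have zero diagonal. The equations $V_{lk}\phi=0$ read $X_<h=hX'_<$ for the strictly lower triangular parts. Since $Xh=hX'$, the strictly upper parts obey $X_>h=hX'_>$.

The top $K\times K$ block of $h$ has non-zero upper right minors. It therefore equals $\beta\sigma\beta'$, with $\beta,\beta'$ lower triangular and $\sigma$ the order-reversing permutation matrix. The first $K$ rows of $X_<h=hX'_<$ then say that the strictly upper triangular matrix $\sigma\beta'X'_<\beta'^{-1}\sigma$ is strictly lower triangular. Thus $X'_<=0$. The bottom block gives $X'_>=0$ in the same way. We conclude that $\eta h=0$ and $X_<h=0$.

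Any $K$ consecutive rows of $h$ are linearly independent. Suppose the first $i-1$ columns of $\eta$ vanish, with $i\le L-K+1$. For $i<l<i+K$, row $l$ of $X_<h=0$ is a linear relation among the rows $i,\dots,l-1$ of $h$. Hence $X_{li}=0$ for $i\le l<i+K$, and column $i$ of $\eta$ vanishes too. The last $K-1$ columns then vanish because $\eta h=0$.

So $d\phi=0$ at every such point. As $d\phi\neq0$ at generic zeros of $\phi$, the factor $\phi$ must divide some $[s]$. The minors are irreducible, and therefore $f\propto\prod_s[s]^{n_s}$ with $n_s\in\mathbb Z_{\geq0}$.

*It remains to find the parameters for which such a monomial is a solution.* We have
$$
\frac{V_{lk}[s]}{[s]}=\sum_{i\in\mathsf I,\,j\in\mathsf J}(\theta_{i<l}-\theta_{j>k})\,h_{lj}(h_{\mathsf I\mathsf J}^{-1})_{ji}h_{ik}.
$$
Let $\gamma$ be the same sum without the $\theta$'s. The first term equals $\gamma$ if $l>\max\mathsf I$. Otherwise it vanishes, since for $l\in\mathsf I$ the sum over $j$ gives $\delta_{li}$. Likewise the second term equals $\gamma$ if $k<\min\mathsf J$ and vanishes otherwise. These two conditions read $s\le l$ and $s\le k^*$. If exactly one of them holds, then $l\in\mathsf I$ or $k\in\mathsf J$, so $\gamma=h_{lk}$. Therefore
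$$
V_{lk}[s]=(\theta_{s\le l}-\theta_{s\le k^*})\,h_{lk}\,[s].
$$

Put $t_i=t_1+\sum_{s=2}^i(n_s+1)$. The equations $D_{lk}f=0$ become $a_l-a'_k=t_l-t_{k^*}$. For a suitable $t_1$ this means $v^+_{K+l}=t_l$ and $v^-_k=t_k$. The labels (A.4) are $c_{K+l}=t_l-t_{K+l}$ and $c_k=t_{k+L}-t_k$. Altogether $v_i^-=t_i=v^+_{i+K}$ for $i=1,\dots,N$. These are exactly the conditions (1.2) and (4.1), which proves (I)(b).

## B Proof of the Correspondence with Principal Series

Here we prove (II). The holomorphic vector fields $P_{ij}=\sum_kg_{ik}\,\partial/\partial g_{jk}$ span a copy of $\mathfrak{gl}(K)$. Together with $U(K)$, they determine the action on any Harish-Chandra module $X$ of $GL(K,\mathbb C)$. Let $\mathcal A$ be their enveloping algebra, and let $\mathcal W$ be the oscillator algebra of $\mathcal F_K$. Define
$$
\mathcal S(X)=(X\otimes\mathcal F_K)^{U(K)},\qquad\mathcal B=(\mathcal A\otimes\mathcal W)^{U(K)}.
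$$
The functor $\mathcal S$ is exact, and $\mathcal B$ acts on $\mathcal S(X)$. We have $\mathcal S(X)=0$ precisely if $X$ has no visible type.

### B.1 Generators

As in [10], the algebra $\mathcal B$ is generated by the elements $\operatorname{tr}P^r$ and $\bar\psi_AP^r\psi_B$. To see this, pass to the associated graded algebra. By the first fundamental theorem for $GL(K)$, its invariants are spanned by complete contractions of $P,\bar\psi,\psi$, and these are products of the listed elements. Induction on the degree completes the argument.

On $\mathcal I(a,b)$ the central elements $\operatorname{tr}P^r$ act by scalars. By the Harish-Chandra isomorphism, these scalars are symmetric in $a_1,\dots,a_K$ and determine $a$ up to order.

### B.2 The spin chain

An element of $\mathcal S(\mathcal I(a,b))$ is an $\mathcal F_K$-valued function $\Phi$ that obeys (5.1) and $\Phi(hg)=\pi(h)\Phi(g)$ for $h\in U(K)$. By the Iwasawa decomposition, $\Phi\mapsto\Phi(1)$ identifies this space with $H(a,b)$. We claim that $\bar\psi_AP^r\psi_B$ becomes $Q^{(r)}_{AB}$.

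Consider columns of functions $\Phi^j\in\mathcal I(a,b)\otimes\mathcal F_K$ with
$$
\Phi^j(hg)=\sum_kh_{jk}\,\pi(h)\Phi^k(g).
$$
The column $\psi_B^j\Phi$ is of this kind, and multiplication by the matrix $P$ preserves the property. Put $\xi^j=\Phi^j(1)$.

At $g=1$ we have $P_{ij}=\partial/\partial g_{ji}$. By (5.1) it gives $0$ for $j>i$ and the factor $a_i-i+1$ for $j=i$. For $j<i$ we may subtract $\partial/\partial\bar g_{ij}$, which also gives $0$. The difference is a complexified derivative along $U(K)$, so $(P_{ij}\Phi^j)(1)=\xi^i+E_{ji}\xi^j$. In total,
$$
\sum_j(P_{ij}\Phi^j)(1)=a_i\xi^i+\sum_{j<i}E_{ji}\xi^j=(Y\xi)^i .
$$
Iterating this proves the claim.

### B.3 Submodules

Let $\Phi\in\mathcal S(X)$, and let $X_0,F_0$ be the smallest subspaces with $\Phi\in X_0\otimes F_0$. They are finite-dimensional and $U(K)$-stable, and $\Phi$ identifies $X_0$ with the dual of $F_0$. Every linear map $F_0\to\mathcal F_K$ is the restriction of an element of $\mathcal W$. Hence
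$$
(\mathcal A\otimes\mathcal W)\Phi=\mathcal AX_0\otimes\mathcal F_K .
$$
Averaging over $U(K)$ gives $\mathcal B\Phi=\mathcal S(\mathcal AX_0)$. Summing over $\Phi$, we find that *every $\mathcal B$-submodule of $\mathcal S(X)$ equals $\mathcal S(Z)$ for a submodule $Z=Z_+$ of $X$.*

### B.4 Intertwiners

Abbreviate $\mathcal I'=\mathcal I(a',b')$ and $\mathcal I=\mathcal I(a,b)$, and let $a'$ be a permutation of $a$. Then each $\operatorname{tr}P^r$ is a scalar on $\mathcal I'\oplus\mathcal I$. By sections B.1 and B.2, the graph of a Yangian intertwiner $T$ is a $\mathcal B$-submodule. It therefore equals $\mathcal S(Z)$ with $Z=Z_+\subset\mathcal I'\oplus\mathcal I$.

The projection of $Z$ to $\mathcal I'$ is generated by visible types. It contains all of them, since the graph projects onto $H(a',b')$. So this projection is $\mathcal I'_+$. Furthermore $\mathcal S(Z\cap\mathcal I)=0$, which means $Z\cap\mathcal I\subset\mathcal I_-$. Thus $Z$ defines a homomorphism $t:\mathcal I'_+\to\mathcal I/\mathcal I_-$ with $\mathcal S(t)=T$.

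Conversely, every such $t$ gives a Yangian intertwiner $\mathcal S(t)$. If $\mathcal S(t)=0$, then $t$ kills the visible types, which generate its domain. This establishes (5.2).

Finally, let $K\le q$ and $T\neq0$, with $a'$ arbitrary. The operators $J^i_{\dot1B}$ with $B\neq\dot1$ annihilate $\mathcal F^0_K$. Hence $M_{\dot1\dot1}(u)$ acts there as
$$
\prod_i\frac{u-a_i-1}{u-a_i},
$$
and this function determines $a$ up to order. The map $T$ preserves $\mathcal F^0_K$, which is an eigenspace of $\sum_iJ^i_{\dot1\dot1}$. If $T\mathcal F^0_K\neq0$, it follows that $a'$ is a permutation of $a$. Otherwise (A.1) holds, and appendix A gives (1.2). This completes the proof of (II).

## C Evaluation of the Unitary Integral and Uniqueness

This appendix contains the proofs of (III) and (IV).

### C.1 Evaluation

Let $\mathcal N$ be the lower unipotent group, with the measure $d^2n_{ij}/\pi$ for each entry. For a permutation matrix $\tau$, put
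$$
(A_\tau\varphi)(g)=\int_{\mathcal N\cap\tau\mathcal N^t\tau^{-1}}\varphi(gn\tau)\,dn .
$$
Let $\sigma$ again be the order-reversing permutation. We use two classical facts [18, ch. V and VII].

1. For $\operatorname{Re}z_1<\dots<\operatorname{Re}z_K$, the integral $A_\sigma$ converges absolutely and is a homomorphism $\mathcal I(\sigma a,\sigma b)\to\mathcal I(a,b)$. It factorizes as $A_{s_{i_1}}\cdots A_{s_{i_\nu}}$ along any reduced word.
2. If $\phi(g\beta)=\phi(g)\prod_j|\beta_{jj}|^{2(K+1-2j)}$, then $\int_{U(K)}\phi(h)\,dh=\kappa_K\int_{\mathcal N}\phi(n\sigma)\,dn$ with a constant $\kappa_K>0$.

With $a_{K+1}=K$ and $b_{K+1}=K+q$, define
$$
f(g)=\prod_{j=1}^K\Delta_j(g\sigma)^{a_{j+1}-a_j-1}\,\overline{\Delta_j(g\sigma)}^{\,b_{j+1}-b_j-1}.
$$
For unitary $h=\mathcal C^t\sigma$, the function $f(h)$ is the weight in (5.3), and $\pi(h)\Omega$ is the exponential. The operator belonging to (5.3) is therefore $T=\int f(h)\pi(h)\,dh$. Integration over the diagonal matrices shows that it is supported on $H(\sigma a,\sigma b)$.

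Let $\Phi$ correspond to $\xi\in H(\sigma a,\sigma b)$ as in section B.2. Under $g\mapsto g\beta$, the minor $\Delta_j(g\sigma)$ is multiplied by the last $j$ diagonal entries of $\beta$. The exponents telescope, and $\phi=f\Phi$ satisfies the hypothesis of fact 2. Since $f(n\sigma)=1$, we get
$$
T\xi=\kappa_K\,(A_\sigma\Phi)(1).
$$
The same argument applied to absolute values proves absolute convergence. Thus $T=\kappa_K\mathcal S(A_\sigma)$, which is a Yangian intertwiner by section B.2.

Each factor $\mathcal S(A_{s_i})$ acts on two sites, so it suffices to evaluate $K=2$. There $\kappa_2=1$, because $\int(1+|\zeta|^2)^{-2}d^2\zeta/\pi=1$. Substitute $h=\tilde hs_1$ in the $U(2)$ integral. The phases of $\tilde h$ project onto the weight $(w_1,w_2)$, and $r=|\tilde h_{11}|^2$ is uniformly distributed on $[0,1]$. On spin $\ell$, the remaining diagonal matrix element is $r^\mu P^{(0,2\mu)}_{\ell-\mu}(2r-1)$, with a Jacobi polynomial. We have
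$$
\int_0^1dr\,r^{z+\mu-1}P^{(0,2\mu)}_{\ell-\mu}(2r-1)=\frac1{z+\mu}\prod_{k=\mu+1}^\ell\frac{z-k}{z+k}.
$$
Indeed, the left side is rational with at most simple poles at $z=-\mu,\dots,-\ell$. It vanishes at $z=\mu+1,\dots,\ell$ by orthogonality, and it behaves as $1/z$ at infinity.

Hence $\mathcal S(A_{s_i})=R_i/(z+\mu)$. A reduced word for $\sigma$ exchanges each pair of sites once, which produces the denominators in (5.5). To fix $\kappa_K$, choose $a_j=j$ and $w_j=0$. Then $f=1$ on $U(K)$, and both $T$ and all R-matrices fix the vacuum. This gives $\kappa_K=\prod_{i<j}(j-i)$ and proves (5.5).

For fixed $w$, the intertwining relations are rational in $z$ on each finite-dimensional graded piece. They therefore persist under continuation, both for (5.5) and for each $R_i$. Along a generic line, each $R_i$ has at most a simple pole, uniformly in $\ell$, and the product is generically invertible. So (5.5) has a lowest non-zero Laurent coefficient. The lowest order of the intertwining relations shows that this coefficient is an invariant. This proves (III).

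### C.2 Uniqueness

We use the following results, see [19]. The module $\mathcal I(a,b)$ is irreducible if and only if $(a,b)$ is non-resonant. Two irreducible principal series are isomorphic if and only if their pairs $(a_i,b_i)$ agree up to order.

By sections B.1–B.3, a non-resonant chain is then an irreducible Yangian module. Under the hypothesis of (IV), any $T\neq0$ is therefore bijective.

Put $w_i^\pm=\max(\pm w_i,0)$ and $\xi_0=\prod_i(x^i_1)^{w_i^+}(y^i_{\dot1})^{w_i^-}$. Among the vectors maximizing $\sum_{i,\dot\alpha}J^i_{\dot\alpha\dot\alpha}$, it is up to scale the only one that maximizes $\sum_i(J^i_{11}-J^i_{\dot1\dot1})$. Hence $T\xi_0'\propto\xi_0$, and $\xi_0$ is an eigenvector of each $M_{AA}(u)$. Only the diagonal entries of the Lax operators contribute to the eigenvalues, which gives
$$
M_{11}(u)\xi_0=\prod_i\frac{u-\min(a_i,b_i-q)}{u-a_i}\,\xi_0,\qquad M_{\dot1\dot1}(u)\xi_0=\prod_i\frac{u-1-\max(a_i,b_i-q)}{u-a_i}\,\xi_0 .
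$$
The minimum and maximum make sense because $a_i-b_i\in\mathbb Z$.

A common zero of the two numerators would make some $a_j-a_i$ and $b_j-b_i$ positive integers. So the numerators are coprime, and the ratio of the eigenvalues determines both. The first eigenvalue then determines $\prod_i(u-a_i)$. It follows that $K=L$ and that $a'$ is a permutation of $a$.

Now (II) applies. Both principal series are irreducible and contain visible types, so (5.2) is $\operatorname{Hom}(\mathcal I',\mathcal I)$. By Schur's lemma and the criterion above, this space is one-dimensional if the pairs agree up to order, and zero otherwise. In the first case it is spanned by the invertible product of R-matrices. This proves (IV).

Lastly, consider $\mathfrak u(2,2|4)$ with the relaxed condition $M(u)\Psi=\Lambda(u)\Psi$, where $\Lambda=1+\lambda/u+\dots$. Then $\lambda$ is an integer and $T$ changes the fermion number by $-4\lambda$, so $T$ is still even. As in section 2, it intertwines the two monodromies up to the factor $\Lambda$. For non-resonant chains it is again bijective and maps $\xi'_0$ to a multiple of $\xi_0$. For the second bosonic value $\alpha=2$, the operator $M_{22}(u)$ fixes both vectors. Hence $\Lambda=1$, as used in section 6.
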